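\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Edg}{\mathbb{E}_{\mathrm{dg}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pdg}{\mathbb{P}_{\mathrm{dg}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vl}{\vec{\ell}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Speed and entropy of Poisson-Delaunay random walks from low to high intensity}
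\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an error tending to zero, the speed and entropy of the low intensity Poisson-Delaunay random walk on every Riemannian symmetric space of non-compact type. Carrasco, Lessa, and Paquette had obtained the leading term of the speed in real hyperbolic space. In higher rank two further unbounded terms appear. We also find the asymptotics of speed and entropy at high intensity, and show that both are continuous in the intensity. The proofs rest on a vector valued Furstenberg type formula. As a consequence, the dimension of the harmonic measure in $\H^d$ is a continuous function of the intensity, with limit $(d-1)/2$ at zero and $d-1$ at infinity.

\medskip\noindent{\bf AMS2020:} Primary 60G55, 60D05, 60K37, 05C81, 53C35.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

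\section{Introduction}

The Poisson-Delaunay random walk on a symmetric space $M$ is the simple random walk $(x_n)$ on the Delaunay graph of a Poisson point process of intensity $\lambda$. Its speed and entropy are the deterministic limits
\[\ell_\lambda=\lim_{n\to+\infty}\frac1n d(x_0,x_n),\qquad h_\lambda=\lim_{n\to+\infty}-\frac1n\log p^n(x_0,x_n),\]
where $p^n$ is the $n$-step transition probability given the point process.

As the main application of their Furstenberg type formula, Carrasco, Lessa, and Paquette \cite[Theorem 6]{CLP} showed that $\ell_\lambda\sim\frac2{d-1}\log(\lambda^{-1})$ when $M=\H^d$ and $\lambda\to0$. In this article we extend their theorem to all symmetric spaces of non-compact type, reduce the error to $o(1)$, and treat the remaining range of intensities. Let $d$ be the dimension of $M$, $k$ its rank, and $\delta$ its exponential rate of volume growth ($\delta=d-1$ for $\H^d$).

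In Part \ref{formulapart} we prove a Furstenberg type formula for the whole Lyapunov vector of the walk (Theorem \ref{formula}). It holds for every equivariant harmonic family of measures on the flag manifold, and it is the starting point for the other parts.

Part \ref{lowpart} contains the low intensity asymptotics (Theorem \ref{low}). Put $L=\log(\lambda^{-1})$. There are constants $c_M,c_M'$ such that in rank one
\begin{equation}\label{rankone}
\ell_\lambda=\frac2\delta L+c_M+o(1),\qquad h_\lambda=L+c_M'+o(1),
\end{equation}
while in rank $k\ge2$
\begin{equation}\label{higherrank}
\begin{aligned}
\ell_\lambda&=\frac2\delta\Big(L-\frac{k-1}2\log L+\log\log L\Big)+c_M+o(1),\\
h_\lambda&=L-\frac{k-1}2\log L+2\log\log L+c_M'+o(1).
\end{aligned}
\end{equation}
We identify the constants, and evaluate them for the hyperbolic plane (Corollary \ref{plane}).

In Part \ref{highpart} we show that when $\lambda\to+\infty$
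\[\ell_\lambda\sim\tfrac12\sigma^2\delta\,\lambda^{-2/d},\qquad h_\lambda\sim\tfrac12\sigma^2\delta^2\lambda^{-2/d},\]
where $\sigma^2$ is the diffusivity of the Poisson-Delaunay walk in $\R^d$ (Theorem \ref{high}). It follows that the speed in the graph distance tends to zero (Corollary \ref{graphspeed}), as predicted by Benjamini, Paquette, and Pfeffer \cite{BPP}.

In Part \ref{continuitypart} we prove that $\ell_\lambda$ and $h_\lambda$ are continuous, and are within constant factors of $\log(1+\lambda^{-2/d})$ for all $\lambda>0$ (Theorem \ref{continuity}). In rank one we conclude that the dimension of the harmonic measure is continuous, with limit $\delta/2$ at zero and $\delta$ at infinity (Corollary \ref{dimension}). So the upper bound $(d-1)/2$ of \cite[Theorem 10]{CLP} is optimal. This also answers a question of Sakamoto \cite{Sak1}, who asked whether the dimension is continuous or decreasing in $\lambda$: it is continuous, and it is not decreasing.

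Positivity of the speed is due to \cite{BPP} in the hyperbolic plane and to Paquette \cite{Paq} in general. Sakamoto proved that the dimension equals $h_\lambda/\ell_\lambda$ in rank one \cite{Sak1}, that the harmonic measure in $\H^d$ is singular at every intensity \cite{Sak2}, and continuity results for walks on percolation clusters of hyperbolic groups \cite{Sak3}. Further related work is discussed at the beginning of each part. We do not decide whether the speed is monotone in $\lambda$, nor whether the graph speed is continuous and strictly decreasing as expected in \cite{BPP}.

\part{A Furstenberg type formula for the Lyapunov vector}\label{formulapart}

The formula of \cite[Theorem 3]{CLP} produces one random horofunction whose mean increment is the speed. Here we show that for Poisson-Delaunay walks all harmonic choices of a random flag give the same mean increment. The model is Furstenberg's theory of irreducible i.i.d.\ matrix products \cite{Fur,BL}, with irreducibility supplied by the invariance of the point process.

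\section{Preliminaries}

\subsection{Symmetric spaces}

Throughout, $M=G/K$ is of non-compact type, $G$ is the identity component of its isometry group, and $K$ is the stabilizer of a base point $o$. The open ball $B(x,r)$ has volume $V(r)$. Positive constants $C,c$ may change from line to line. We refer to \cite{Hel} and \cite[Chapter 6]{BQ} for the Lie theory.

Fix a Cartan subspace $\fa$, normed so that $d(o,e^ao)=|a|$ and identified with its dual, and a closed Weyl chamber $\fa^+$. Let $\rho$ be the half sum of the positive roots $\alpha$ with multiplicities $m_\alpha$. Put $\delta=2|\rho|$ and $\hr=\rho/|\rho|$, and write $a_\perp$ for the component of $a\in\fa$ orthogonal to $\rho$.

Each $x\in M$ can be written as $x=\theta e^{-a}o$ with $\theta\in K$ and a unique $a=a(x)\in\fa^+$. The volume element is proportional to $\prod_{\alpha>0}\sinh(\alpha(a))^{m_\alpha}\,da\,d\theta$. Since $\rho$ is interior to $\fa^+$, Laplace's method gives
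\begin{equation}\label{volume}
V(r)\sim C_M\,r^{(k-1)/2}e^{\delta r},\qquad V'(r)/V(r)\to\delta\qquad(r\to+\infty).
\end{equation}
It also shows that, for $x$ uniform on the sphere of radius $r$ about $o$,
\begin{equation}\label{gaussian}
a_\perp(x)/\sqrt r\ \text{ has bounded moments of all orders and a Gaussian limit law,}
\end{equation}
the limit being centered with covariance $\delta^{-1}I$ on $\rho^\perp$.

We will also use that for all $x,y$ and $r$
\begin{equation}\label{overlap}
\vol(B(x,r)\cap B(y,r))\le Ce^{-c\,d(x,y)}V(r).
\end{equation}
This is the bound $\ip{gf}{f}\le\Xi(g)\|f\|^2$ for $K$-invariant $f\in L^2(G)$ (see \cite{CHH}) applied to the indicator of a ball, together with the exponential decay of the Harish-Chandra function $\Xi$.

\subsection{Vector valued horofunctions}

Let $G=Ke^{\fa}N_+$ be the Iwasawa decomposition and $\F=K/Z_K(\fa)$ the flag manifold, on which $G$ acts. If $\eta\in\F$ is the class of $\omega\in K$ and $x=g^{-1}o$, define $b_\eta(x)\in\fa$ by $g\omega\in Ke^{b_\eta(x)}N_+$. The difference $b_\eta(x,y)=b_\eta(y)-b_\eta(x)$ is a $G$-invariant function of $(\eta,x,y)$.

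For a unit vector $u\in\fa$ the function $\ip u{b_\eta}$ has gradient of norm one, Laplacian $2\ip u\rho$, and uniformly bounded second and third covariant derivatives. If $u\in\fa^+$ it is the Busemann function of the ray $\omega e^{tu}o$, so it is convex.

There are non-trivial irreducible representations $E_1,\dots,E_k$ of $G$ whose highest restricted weights $\chi_1,\dots,\chi_k$ form a basis of $\fa^*$ and have one dimensional weight spaces $\R v_i$. Give $E_i$ a $K$-invariant Euclidean norm for which $e^\fa$ is symmetric and $\|v_i\|=1$. For $x=g^{-1}o$ put $\|v\|_x=\|gv\|$. Then $\log\|v\|_x$ is Lipschitz in $x$, uniformly in $v\neq0$, and
\begin{equation}\label{representation}
\chi_i(b_\eta(x))=\log\|\omega v_i\|_x,\qquad \chi_i(a(x))=\max_{v\in E_i,\,\|v\|=1}\log\|v\|_x.
\end{equation}

\begin{lemma}[Horospherical caps are small]\label{cap}
Let $\xi=-\ip u{b_\eta}$ with $u\in\fa^+$ a unit vector. For $r,t\ge0$ the set $\{x:d(o,x)\le r,\ \xi(x)\ge r-t\}$ has diameter at most $\sqrt{8rt}$.
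\end{lemma}
\begin{proof}
We may assume $t<r$. Let $w$ be the midpoint of two points $x,y$ of the set. Concavity gives $d(o,w)\ge\xi(w)\ge r-t$, and non-positive curvature gives $d(o,w)^2\le r^2-d(x,y)^2/4$.
\end{proof}

\subsection{The Poisson-Delaunay walk}

Let $P$ be a Poisson process of intensity $\lambda$ on $M$, and $P_o=P\cup\{o\}$. A \emph{witness} for two points of a discrete set is an open ball disjoint from the set with both points on its boundary. The edges of the Delaunay graph are the pairs which have a witness, or equivalently whose Voronoi cells meet.

\begin{lemma}[Locality]\label{locality}
Let $\eps=\lambda^{-1/d}$, and let $\Lambda$ be the supremum of the radii of the open balls which are disjoint from $P$ and at distance at most $\eps$ from $o$. For each $\lambda_0>0$, every moment of $e^{\Lambda/\eps}$ and of $|P\cap B(o,2\Lambda+2\eps)|$ is bounded uniformly in $\lambda\ge\lambda_0$.
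\end{lemma}
\begin{proof}
Let $r=t\eps$ with $t\ge1$. If $\Lambda>r$ there is an empty ball of radius $r$ centered in $\overline B(o,2r)$. Hence there is an empty ball of radius $r/2$ centered in a fixed maximal $r/2$-separated subset of $\overline B(o,2r)$, and
\[\P(\Lambda>t\eps)\le\frac{V(3r)}{V(r/4)}e^{-\lambda V(r/2)}\le Ce^{Ct-ct^d}.\]
Since $d\ge2$ and $\lambda V(t\eps)\le Ce^{Ct}$, both claims follow, the second by the Cauchy-Schwarz inequality on each event $\{j\le\Lambda/\eps<j+1\}$.
\end{proof}

In particular the cells are bounded, and the graph is connected and locally finite. A cell is star-shaped about its nucleus $x$. So if every point of a sphere about $x$ is strictly closer to one of finitely many other nuclei than to $x$, then the cell is inside the sphere whatever the rest of the configuration. Thus the neighbors of $x$ are determined by the configuration in a bounded set.

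Let $\Nb$ be the set of neighbors of $o$ in $P_o$, let $m=\E\deg(o)=\E|\Nb|$, and let $\Pdg$ have density $\deg(o)/m$ with respect to $\P$. Given $P_o$, let $(x_n)_{n\ge0}$ and $(x_{-n})_{n\ge0}$ be independent simple random walks from $o$. By Lemma \ref{locality}, all moments of $\deg(o)$ and $d(o,x_1)/\eps$ are bounded for $\lambda\ge\lambda_0$.

We use freely Mecke's formula, and the mass transport principle for the unimodular group $G$. They imply that an invariant property which holds almost surely at the root of $P_o$ holds at all vertices of $P_o$ and of $P$. They also imply that under $\Pdg$ the pair $(P_o,(x_n)_{n\in\Z})$, taken modulo $G$, is stationary and reversible. It is ergodic as well. Indeed, a shift invariant function of a stationary Markov chain is a function of the state which is unchanged by a step. By connectedness it is a $G$-invariant function of the configuration, and $P$ is ergodic under $G$. (See \cite[Parts II and III]{CLP} for these facts modulo the full isometry group.)

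By \eqref{representation} and Kingman's theorem, $a(x_n)/n$ converges almost surely and in $L^1$ to a deterministic \emph{Lyapunov vector} $\vl\in\fa^+$. Writing $H(\cdot\mid\cdot)$ for conditional Shannon entropy under $\Pdg$, one has
\begin{equation}\label{infima}
\ell=|\vl|,\qquad\chi_i(\vl)=\inf_n\frac1n\Edg\chi_i(a(x_n)),\qquad h=\inf_n\frac1nH(x_n\mid P),
\end{equation}
and the infima are limits. We often omit the subscript $\lambda$.

\section{Furstenberg type formula}

\subsection{Statement and proof}

A \emph{harmonic family} is a Borel $G$-equivariant rule which assigns a probability $\nu_x$ on $\F$ to each point $x$ of a discrete set, in such a way that almost surely, for all $x\in P_o$, $\nu_x$ is the average of $\nu_y$ over the neighbors $y$ of $x$. Put
\[\Theta_{i,n}=\Edg\Big(\inf_{v\in E_i,\,\|v\|=1}\E\big(\log\|v\|_{x_n}\mid P\big)\Big).\]

\begin{theorem}[Furstenberg type formula for the Lyapunov vector]\label{formula}
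Harmonic families exist, and each of them satisfies
\[n\vl=\Edg\int b_\eta(x_n)\,d\nu_o(\eta)\qquad\text{for all }n\ge1.\]
Furthermore $\chi_i(\vl)=\sup_n\Theta_{i,n}/n$ for each $i$.
\end{theorem}
\begin{proof}
Let $\mathrm{Leb}_y$ be the probability on $\F$ invariant under the stabilizer of $y$, and put $\nu_x^{(n)}=\frac1n\sum_{j<n}\sum_yp^j(x,y)\mathrm{Leb}_y$. As in \cite[Corollary 1]{CLP}, Koml\'os' theorem gives a deterministic subsequence along which $\nu_o^{(n)}$ almost surely has a weak Ces\`aro limit. Define $\nu_x$ as the Ces\`aro limit along this subsequence when it exists, and as $\mathrm{Leb}_x$ otherwise. This rule is equivariant, and almost surely the limit exists at every vertex. It is harmonic because $\nu^{(n)}$ is harmonic up to an error of total variation at most $2/n$.

Now let $\nu$ be any harmonic family and $\beta=\Edg\int b_\eta(x_1)\,d\nu_o(\eta)$. Given $P$, the past is independent of $x_1$, and $\nu_{x_{-j}}$ has mean $\nu_o$. Hence by stationarity
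\[\Edg\int b_\eta(x_j,x_{j+1})\,d\nu_o(\eta)=\Edg\int b_\eta(x_0,x_1)\,d\nu_{x_{-j}}(\eta)=\beta.\]
So the right hand side of the formula is $n\beta$, and \eqref{representation} gives
\[\Theta_{i,n}\le n\chi_i(\beta)\le\Edg\chi_i(a(x_n)).\]
Lemma \ref{growth} below shows that $\liminf\Theta_{i,n}/n\ge\chi_i(\vl)$, and both claims follow.
\end{proof}

\subsection{Uniform growth of vectors}

\begin{lemma}\label{noinvariant}
For $0<j<\dim E_i$ there is no $G$-invariant probability on the Grassmannian of $j$-planes in $E_i$. In particular there is none on $\F$.
\end{lemma}
\begin{proof}
Every orbit in the Grassmannian of a one parameter group conjugate into $e^\fa$ converges. By Poincar\'e recurrence such a group fixes the support of an invariant probability pointwise. These groups generate $G$, which contradicts irreducibility. For $\F$ use the equivariant map $\eta\mapsto\R\omega v_i$.
\end{proof}

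\begin{lemma}[Uniform growth]\label{growth}
One has $\liminf_n\Theta_{i,n}/n\ge\chi_i(\vl)$.
\end{lemma}
\begin{proof}
Kaimanovich \cite{Kai} proved that a sequence in $M$ with $d(x_n,x_{n+1})=o(n)$ and $a(x_n)/n\to\vl$ satisfies $d(x_n,\theta e^{-n\vl}o)=o(n)$ for some $\theta\in K$. This applies almost surely to the walk. Hence
\[E^-=\{v\in E_i:\limsup\tfrac1n\log\|v\|_{x_n}<\chi_i(\vl)\}\]
is the image under $\theta$ of a sum of lower weight spaces. It is a proper subspace, and
\begin{equation}\label{tracking}
\log\|v\|_{x_n}\ge n\chi_i(\vl)+\log\dist(v,E^-)-o(n)
\end{equation}
with an error independent of $v$.

We claim that almost surely $\P(v\in E^-\mid P)=0$ for all $v\ne0$. For a subspace $W$ let $f_W(x)$ be the probability, given $P$, that $W\subset E^-$ for the walk started at $x$. This is harmonic in $x$. So $f_j=\sup_{\dim W=j}f_W$ is subharmonic, and it is a $G$-invariant function of $(P_o,x)$. The sequence $f_j(x_n)$ is a bounded stationary submartingale, hence it is constant in $n$. By ergodicity $f_j$ is a deterministic constant.

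Suppose $f_1>0$, and take the largest $j$ with $f_j>0$. Then $j<\dim E_i$, and the events $\{W\subset E^-\}$ for distinct $j$-planes have intersections of conditional probability zero. So the set $\mathcal W_x$ of $j$-planes with $f_W(x)=f_j$ is finite and non-empty. By harmonicity $\mathcal W_x\subset\mathcal W_y$ for neighbors $x,y$, so this set does not depend on $x$. We have obtained an equivariant finite set of $j$-planes as a function of $P$. The expectation of its uniform measure contradicts Lemma \ref{noinvariant}, and the claim is proved.

By Dini's theorem for upper semicontinuous functions,
\[s(\tau)=\sup_{\|v\|=1}\P(\dist(v,E^-)\le\tau\mid P)\to0\]
almost surely when $\tau\to0$. Use \eqref{tracking} when $\dist(v,E^-)>\tau$ and the error is at most $\tau n$. Otherwise use $\log\|v\|_{x_n}\ge-Cd(o,x_n)$. Since $d(o,x_n)/n\to\ell$ in $L^1$, we get $\liminf\Theta_{i,n}/n\ge\chi_i(\vl)-\tau-C\ell\,\Edg s(\tau)$. Now let $\tau\to0$.
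\end{proof}

\subsection{Entropy inequalities}

From now on we fix a harmonic family for each $\lambda$, and a unit vector $u\in\fa^+$ with $\vl=\ell u$. Let $\zeta_n$ be a random flag whose law, given $P$ and the walk, is $\nu_{x_n}$. Write $\KL$ for relative entropy, and put
\[Q_n=\Edg\int\ip u{b_\eta(x_n)}^2d\nu_o(\eta),\qquad Z_s(x)=\sum_{y\in P_o}e^{-s\,d(x,y)}.\]
For $s>\delta$ both $\E Z_s(o)$ and $\E\deg(o)^2$ are locally bounded in $\lambda$, hence so is $\Edg\log Z_s(o)$.

The next proposition adapts inequalities for groups due to Guivarc'h, to Kaimanovich and Vershik \cite{KV}, and to Varopoulos and Ledrappier (see \cite{Led}).

\begin{proposition}[Entropy inequalities]\label{entropy}
For all $n\ge1$ the following holds:
\begin{enumerate}
\item $\Edg\KL(\nu_{x_n}|\nu_o)\le nh$, and $0\le H(x_n\mid P)-nh\le H(x_n\mid P,\zeta_n)$.
\item $0<h\le\delta\ell$.
\item $2n\ell^2\le Q_nh$.
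\end{enumerate}
\end{proposition}
\begin{proof}
Since $\nu_x\ge p^n(x,y)\nu_y$, the measures $\nu_x$ are equivalent with bounded densities. Let $I_n=\Edg\KL(\nu_{x_n}|\nu_o)$. Averaging the identity
\[\KL(\nu_{x_{n+1}}|\nu_o)=\KL(\nu_{x_{n+1}}|\nu_{x_n})+\int\log\frac{d\nu_{x_n}}{d\nu_o}\,d\nu_{x_{n+1}}\]
over the last step gives $I_n=nI_1$. Given $P$ the law of $\zeta_n$ is $\nu_o$, so $I_n$ is the mutual information $H(x_n\mid P)-H(x_n\mid P,\zeta_n)$. Hence $I_1\le h$, and item 1 follows.

If $h=0$ then $\nu_x$ does not depend on $x\in P$, and its expectation contradicts Lemma \ref{noinvariant}. For $s>\delta$, Gibbs' inequality gives $H(x_n\mid P)\le s\,\Edg d(o,x_n)+\Edg\log Z_s(o)$. This proves item 2.

By Theorem \ref{formula} and reversibility,
\begin{equation}\label{symmetrized}
2n\vl=\Edg\int b_\eta(x_0,x_n)\,d(\nu_{x_0}-\nu_{x_n})(\eta).
\end{equation}
Take the inner product with $u$, and apply the Cauchy-Schwarz inequality with respect to $(\nu_{x_0}+\nu_{x_n})/2$. Using $2(s-t)^2/(s+t)\le(s-t)\log(s/t)$ and reversibility again, we obtain $(2n\ell)^2\le Q_n\cdot2I_n\le2nhQ_n$.
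\end{proof}

\part{Low intensity}\label{lowpart}

As in \cite[Part V]{CLP}, we write the speed as a mean step minus an average of horofunction errors over the neighbors of the root. There the error is shown to be $o(L)$. To find its limit we prove a law of large numbers for the neighbors.

In rank one the limiting connection probability is described by the Poisson process which underlies the ideal Poisson-Voronoi tessellation \cite{DCELU,FMW}. In higher rank, Fraczyk, Mellick, and Wilkens \cite{FMW} discovered that any two ideal cells share an unbounded wall (see also \cite{GR}). We need a quantitative counterpart: up to a negligible proportion, the neighbors of $o$ are exactly the Poisson points in a certain ball.

\section{Speed and entropy asymptotics for low intensity}

In this part $\lambda$ is small, and limits are taken when $\lambda\to0$. Recall that $L=\log(\lambda^{-1})$. Define $\Gamma$, $R$, $N$, and $t(x)$ by
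\[\lambda V(R)=\Gamma=\begin{cases}1&\text{if }k=1,\\ \frac{k-1}2\log L&\text{if }k\ge2,\end{cases}\qquad N=\lambda V(2R),\qquad t(x)=d(o,x)-2R.\]
From \eqref{volume} one obtains $\lambda V(R)^2\le CNe^\Gamma$, and
\begin{equation}\label{RN}
\delta R=L-\frac{k-1}2\log\frac L\delta+\log\frac\Gamma{C_M}+o(1),\qquad N\sim\frac{\Gamma^2}{C_M\lambda}\Big(\frac{2\delta}L\Big)^{\frac{k-1}2}.
\end{equation}
We assume $\lambda$ is so small that $\Gamma\ge1$ and $\delta/2\le V'/V\le2\delta$ on $[R-1,+\infty)$.

Next we define the limit $q(t)$ of the connection probability at distance $2R+t$. If $k\ge2$, let $q$ be the indicator of $(-\infty,0)$. If $k=1$, then $\F$ is the sphere at infinity and $b_\eta$ is real valued. Let $\eta_\pm$ be the ends of a geodesic through $o$, and let $\Sigma=\{z:b_{\eta_+}(z)=b_{\eta_-}(z)\}$. Let $\{(\eta_j,s_j)\}$ be a Poisson process on $\F\times\R$ with intensity $\mathrm{Leb}_o\otimes\delta e^{\delta s}ds$, and put
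\[Y=\sup_{z\in\Sigma}\,\min_j\big(s_j+b_{\eta_j}(z)-b_{\eta_+}(z)\big),\qquad q(t)=\P(2Y>t).\]

Finally define $\mu>0$, $\bar t\in\R$, and $\kappa\in\fa$, which depend only on $M$, by
\[\mu=\int q(t)\delta e^{\delta t}dt,\qquad\bar t=\frac1\mu\int t\,q(t)\delta e^{\delta t}dt,\qquad\chi_i(\kappa)=-\int_K\log|\ip{\theta v_i}{v_i}|\,d\theta.\]
We will see that these integrals converge. If $k\ge2$ then $\mu=1$ and $\bar t=-1/\delta$.

\begin{theorem}[Speed and entropy at low intensity]\label{low}
On every symmetric space of non-compact type one has, when $\lambda\to0$,
\[\ell_\lambda=2R+\bar t-\frac{k-1}{2\delta}-\ip\hr\kappa+o(1),\qquad h_\lambda=\log m+o(1)=\log(\mu N)+o(1).\]
In particular \eqref{rankone} and \eqref{higherrank} hold.
\end{theorem}
\begin{proof}
The proof uses Corollary \ref{firststep} and Proposition \ref{sums}, which are established in the next two sections. Put $\varphi_\eta(x)=a(x)-b_\eta(x)$. By Theorem \ref{formula},
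\[\vl=\Edg a(x_1)-\frac1m\E\int\sum_{x\in\Nb}\varphi_\eta(x)\,d\nu_o(\eta).\]
The term subtracted tends to $\kappa$ by Proposition \ref{sums}. By Corollary \ref{firststep}, $\ip\hr\vl$ therefore has the expansion claimed for $\ell$, and $|\vl_\perp|=o(\sqrt L)$. Hence $|\vl|=\ip\hr\vl+o(1)$, which proves the first claim.

By Corollary \ref{firststep}, $X=\deg(o)/m$ tends to $1$ in $L^1$ and is bounded in $L^{3/2}$. So
\[H(x_1\mid P)=\Edg\log\deg(o)=\log m+\E(X\log X)=\log m+o(1).\]
In view of Proposition \ref{entropy} it remains to show that $H(x_1\mid P,\zeta_1)\to0$. We do so by recovering the first step from the flag.

Let $\xi=-\ip\hr{b_{\zeta_1}}$. By reversibility, Corollary \ref{firststep}, and Proposition \ref{sums},
\[\Edg(2R-\xi(x_1))^2=\Edg\int\big(2R-\ip\hr{a(x_1)}+\ip\hr{\varphi_\eta(x_1)}\big)^2d\nu_o(\eta)=O(1).\]
Fix a small $\tau>0$ and consider the cap
\[U=\{x:d(o,x)\le2R+\tau L,\ \xi(x)\ge2R-\tau L\}.\]
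Since $t(x_1)$ is also bounded in $L^2$, Chebyshev's inequality gives $\Pdg(x_1\notin U)=O(L^{-2})$. By Lemma \ref{cap} the diameter of $U$ is at most $C\sqrt\tau L$. Counting pairs of Poisson points, the $\Pdg$-probability that $U$ contains both $x_1$ and another point of $P$ is at most
\[m^{-1}\,\lambda V(2R+\tau L)\,\lambda V(C\sqrt\tau L)\le C\lambda^{1-C\sqrt\tau}.\]
Choose $\tau$ so that the last exponent is positive. Then the event $F=\{P\cap U\ne\{x_1\}\}$ has probability $O(L^{-2})$. Outside $F$ the point $x_1$ is a function of $(P,\zeta_1)$, so
\[H(x_1\mid P,\zeta_1)\le H(\mathbf 1_F)+\Edg(\mathbf 1_F\log\deg(o))\le o(1)+\Pdg(F)\log m+\Edg(\mathbf 1_F\log^+X).\]
This tends to zero, because $\log m=O(L)$ and $\log^+X$ is bounded in $L^2(\Pdg)$.

Finally $m\sim\mu N$ by Corollary \ref{firststep}, and \eqref{RN} gives \eqref{rankone} and \eqref{higherrank}.
\end{proof}

\section{The neighbors of the root}

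\begin{proposition}[Law of large numbers for neighbors]\label{neighbors}
The following holds:
\begin{enumerate}
\item For each $p>0$ one has $\E|\{x\in\Nb:t(x)\ge j\}|\le C_pNe^{-pj}$ for all $j\ge0$.
\item Fix $T>0$. If $f=f_\lambda:M\to[-1,1]$ are deterministic Borel functions supported in $\{|t|\le T\}$, then
\[\E\Big|\sum_{x\in\Nb}f(x)-\lambda\int f(x)\,q(t(x))\,dx\Big|=o(N).\]
\end{enumerate}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Large witnesses}

\begin{lemma}\label{witness}
Let $w(s)$ be the expected number of $x\in\Nb$ such that $o$ and $x$ have a witness of radius at least $R+s$. For each $p>0$ one has $w(s)\le C_pNe^{-ps}$ for all $s\ge1$. If $k\ge2$, then $w(s)=o(N)$ for each fixed $s>0$.
\end{lemma}
\begin{proof}
Let $0<\tau\le\min(1,s)$ and $r=R+s$. Suppose $o,x$ have a witness with radius in $[r,r+\tau]$. For each $z$ within $\tau$ of its center, $B(z,r-\tau)$ is disjoint from $P$ and $o,x\in B(z,r+2\tau)$. So the number of such $x$ is at most
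\[\frac1{V(\tau)}\int_{B(o,r+2\tau)}\mathbf 1_{\{P\cap B(z,r-\tau)=\emptyset\}}\,|P\cap B(z,r+2\tau)|\,dz.\]
The expectation of this is at most
\[\frac{\lambda V(r+2\tau)^2}{V(\tau)}e^{-\lambda V(r-\tau)}\le C_\tau N\exp\Big(4\delta s-\Gamma\big(e^{\delta(s-\tau)/2}-1\big)\Big).\]
Sum this bound over $s,s+\tau,s+2\tau,\dots$. For the first claim take $\tau=1$ and use $\Gamma\ge1$. For the second take $\tau<s$ and use $\Gamma\to+\infty$.
\end{proof}

Every witness for $o,x$ has radius at least $R+t(x)/2$, and $\lambda V(2R+2)\le CN$. This proves item 1 of Proposition \ref{neighbors}.

\subsection{Higher rank}

\begin{lemma}[Sharp threshold for edges]\label{threshold}
If $k\ge2$ then $\E|\Nb\,\triangle\,(P\cap B(o,2R))|=o(N)$.
\end{lemma}
\begin{proof}
Fix $0<\tau<1$. The expected number of Poisson points with $|t|\le4\tau$ is $O(\tau N)$. By Lemma \ref{witness}, that of neighbors with $t>4\tau$ is $o(N)$. By Mecke's formula it suffices to show that, uniformly in $x$ with $t(x)\le-4\tau$, the pair $o,x$ has a witness with probability tending to one.

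Take a maximal flat through $o$ and $x$. In it, consider the $(k-1)$-dimensional disk of radius $\sqrt{\tau R}$ which is orthogonal to $[o,x]$ at its midpoint. A point $z$ of this disk satisfies
\[d(z,o)=d(z,x)\le\sqrt{(R-2\tau)^2+\tau R}\le R-\tau.\]
So there is a witness as soon as one of the balls $B(z,R-\tau)$ is disjoint from $P$. Define $\beta>0$ by $1-4\beta=e^{-\delta\tau/2}$. Each of these balls is empty with probability
\[p_0=e^{-\lambda V(R-\tau)}\ge e^{-(1-4\beta)\Gamma}=L^{-(k-1)(1/2-2\beta)}.\]
Choose $n\ge c_\tau L^{(k-1)(1/2-\beta)}$ points of the disk at mutual distances at least $L^\beta$, so that $np_0\to+\infty$. By \eqref{overlap}, two of the corresponding balls are both empty with probability at most $p_0^2\exp(C\Gamma e^{-cL^\beta})=p_0^2(1+o(1))$. By Chebyshev's inequality, the probability that none is empty is at most $(np_0)^{-1}+o(1)$.
\end{proof}

The sum of $f$ over $P\cap B(o,2R)$ has variance at most $N$. Hence item 2 of Proposition \ref{neighbors} holds when $k\ge2$.

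\subsection{Rank one}

We now prove item 2 when $k=1$. Let $\bar x$ be the midpoint of $[o,x]$, and fix $S>1$. Let $J_x$ be the indicator that $o,x$ have a witness centered within distance $S$ of $\bar x$. Since $M$ is two point homogeneous, $\E J_x=q_{\lambda,S}(t(x))$ for some function $q_{\lambda,S}$.

Triangles in $M$ are thin, so $d(z,o)=d(z,x)$ implies $d(z,o)\ge d(o,x)/2+d(z,\bar x)-C$. Thus if $x\in\Nb$, $|t(x)|\le T$, and $J_x=0$, there is a witness of radius at least $R+S-T-C$. By Lemma \ref{witness}, for large $S$,
\begin{equation}\label{truncation}
\E\Big|\sum_{x\in\Nb}f(x)-\sum_{x\in P}f(x)J_x\Big|\le C_Te^{-S}N.
\end{equation}

For $|t(x)|\le T$, the variable $J_x$ depends only on $P\cap B_x$, where $B_x=B(\bar x,R+T+2S)$. Suppose that $x,y$ in $\{|t|\le T\}$ make an angle at least $\tau$ at $o$. Then $d(\bar x,\bar y)\ge2R-C_{\tau,T}$, and both $d(\bar x,y)$ and $d(x,\bar y)$ are at least $3R-C_{\tau,T}$. So for small $\lambda$ we have $y\notin B_x$ and $x\notin B_y$. By \eqref{overlap}, the probability that $P$ meets $B_x\cap B_y$ tends to zero. Hence $\operatorname{Cov}(J_x,J_y)\to0$ uniformly over such pairs. The remaining pairs have $\lambda^2dx\,dy$-measure at most $C_T\tau N^2$. As $\tau$ is arbitrary, Mecke's formula gives
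\begin{equation}\label{variance}
\operatorname{Var}\Big(\sum_{x\in P}f(x)J_x\Big)=o(N^2).
\end{equation}

It remains to compare $q_{\lambda,S}$ with $q$. Move the pair so that its midpoint is $o$, and its ends $y_\pm$ are at distance $R+t/2$ from $o$ in the directions $\eta_\pm$. Describe a point $y\in P$ by its direction $\eta$ and by $s=d(o,y)-R$. Only points with $s\le|t|+2S+1$ are relevant. On this range the intensity $\mathrm{Leb}_o\otimes\lambda V'(R+s)\,ds$ converges in total variation to that of $\{(\eta_j,s_j)\}$. So, up to an error $o(1)$ in probability, we may take the relevant points to be the finitely many points $y_j$ with coordinates $(\eta_j,s_j)$ in this range.

Uniformly for $z\in\overline B(o,S)$ one has
\begin{align*}
d(z,y_j)-d(z,y_+)&\to s_j+b_{\eta_j}(z)-b_{\eta_+}(z)-t/2,\\
d(z,y_+)-d(z,y_-)&\to b_{\eta_+}(z)-b_{\eta_-}(z).
\end{align*}
Thus limits of points equidistant from $y_\pm$ belong to $\Sigma$. Conversely, every point of $\Sigma$ is such a limit, because the gradient of $b_{\eta_+}-b_{\eta_-}$ never vanishes. Define $Y_S$ like $Y$, with $z$ restricted to $\Sigma\cap\overline B(o,S)$. We conclude that
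\[\P(2Y_{S-1}>t)\le\liminf_{\lambda\to0}q_{\lambda,S}(t)\le\limsup_{\lambda\to0}q_{\lambda,S}(t)\le\P(2Y\ge t).\]
The left hand side increases to $q(t)$ when $S\to+\infty$, and the right hand side equals $q(t)$ for almost every $t$. The image of $\lambda\,dx/N$ under $t$ has bounded density on $[-T,T]$. Together with \eqref{truncation} and \eqref{variance} this proves item 2, on letting $\lambda\to0$ and then $S\to+\infty$.\qed

\subsection{The first step}

For $j\in\Z$ let $\Nb_j=\{x\in\Nb:j\le t(x)<j+1\}$ and $P_j=P\cap B(o,2R+j+1)$. By \eqref{volume}, $\E|P_j|$ is at most $CNe^{\delta j}$ for $j<0$, and at most $CNe^{2\delta j}$ for $j\ge0$. With item 1 of Proposition \ref{neighbors} this gives
\begin{equation}\label{annulus}
\E|\{x\in\Nb:|t(x)|>T\}|\le CNe^{-\delta T}.
\end{equation}

\begin{corollary}\label{firststep}
The variable $\deg(o)/N$ tends to $\mu$ in $L^1(\P)$ and is bounded in $L^{3/2}(\P)$. The variables $t(x_1)$ and $2R-\ip\hr{a(x_1)}$ are bounded in $L^2(\Pdg)$, and
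\[\Edg\ip\hr{a(x_1)}=2R+\bar t-\frac{k-1}{2\delta}+o(1),\qquad|\Edg a_\perp(x_1)|=o(\sqrt L).\]
\end{corollary}
\begin{proof}
The image of $\lambda\,dx/N$ under $t$ has density $V'(2R+t)/V(2R)$, which converges to $\delta e^{\delta t}$ locally uniformly. So Proposition \ref{neighbors} and \eqref{annulus} show that $\mu$ and $\bar t$ are finite, and give the convergence in $L^1$. For the bound in $L^{3/2}$ use $\deg(o)\le|P_{-1}|+\sum_{j\ge0}|\Nb_j|$ and, with $p$ large,
\[\E|\Nb_j|^{3/2}\le(\E|\Nb_j|)^{1/2}(\E|P_j|^2)^{1/2}\le C_pN^{3/2}e^{(2\delta-p/2)j}.\]

Let $g(x)=a_\perp(x)/\sqrt{d(o,x)}$. Recall that $\Edg f(x_1)=m^{-1}\E\sum_{x\in\Nb}f(x)$. Thus Proposition \ref{neighbors}, \eqref{annulus}, and \eqref{gaussian} show that $t(x_1)$ converges in law to the density $q(t)\delta e^{\delta t}/\mu$, and $g(x_1)$ to the Gaussian in \eqref{gaussian}. All moments of $t(x_1)$ are bounded by \eqref{annulus}. The same holds for $g(x_1)$, because
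\[\E\sum_{x\in\Nb_j}|g(x)|^l\le(\E|\Nb_j|)^{1/2}\Big(\E\sum_{x\in P_j}|g(x)|^{2l}\Big)^{1/2}\le C_l\big(\E|\Nb_j|\,\E|P_j|\big)^{1/2}\]
has sum $O(N)$ over $j\in\Z$. The remaining claims follow from
\[\ip\hr{a(x)}=2R+t(x)-\frac{|a(x)|}{|a(x)|+\ip\hr{a(x)}}\,|g(x)|^2,\]
where the fraction lies in $[1/2,1]$ and, for $x=x_1$, tends to $1/2$ in probability.
\end{proof}

\section{Uniform control of horofunction errors}

We do not know the measure $\nu_o$, and it depends on $\Nb$. For this reason the next estimate must be uniform in the flag.

\begin{proposition}\label{sums}
With $\varphi_\eta(x)=a(x)-b_\eta(x)$ one has
\[\E\sup_\eta\sum_{x\in\Nb}|\varphi_\eta(x)|^2=O(N),\qquad\E\sup_\eta\Big|\sum_{x\in\Nb}\varphi_\eta(x)-m\kappa\Big|=o(N).\]
\end{proposition}
\begin{proof}
It suffices to treat each coordinate $\phi=\chi_i(\varphi_\eta(x))$. Write $x=\theta e^{-a}o$, let $\omega\in K$ represent $\eta$, and put $\psi=-\log|\ip{\theta v_i}{\omega v_i}|$. By \eqref{representation}, $\phi=-\log\|e^{-\chi_i(a)}e^a\theta^{-1}\omega v_i\|$. Let $\alpha_*(x)$ be the least value of a positive root on $a$. Decomposing into weight spaces we obtain
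\begin{equation}\label{phipsi}
0\le\phi\le Cd(o,x),\qquad e^{-2\psi}\le e^{-2\phi}\le e^{-2\psi}+e^{-2\alpha_*(x)}.
\end{equation}
Under Haar measure $d\theta$ the law of $\psi$ does not depend on $\omega$. It has moments of all orders, since $\ip{\theta v_i}{v_i}$ is a non-zero real analytic function on the compact connected group $K$.

We claim that for $r\ge2R$
\begin{equation}\label{fourth}
\E\sup_\eta\sum_{x\in P\cap B(o,r)}\phi^4\le C\lambda V(r).
\end{equation}
Each summand is at most $\min(\psi,Cr)^4$. This is bounded by $A=(Cr)^4$ and is $e^{C'r}$-Lipschitz in $\omega$. At the cost of adding $1$ to each summand, we may therefore restrict $\omega$ to a net with $e^{C''r}$ elements. For fixed $\omega$ let $X_\omega$ be the sum of $\min(\psi,Cr)^4$ over $P\cap B(o,r)$. The exponential formula for Poisson processes gives $\E e^{X_\omega/A}\le e^{2\E X_\omega/A}$. By Jensen's inequality the maximum over the net satisfies
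\[\E\max_\omega X_\omega\le C''rA+2\max_\omega\E X_\omega\le Cr^5+C\lambda V(r).\]
Since $\lambda V(r)\ge V(r)/V(R)\ge e^{\delta r/4}$, this proves \eqref{fourth}.

The first estimate of the proposition follows from \eqref{fourth}, item 1 of Proposition \ref{neighbors}, and
\[\sum_{x\in\Nb}\phi^2\le\sum_{x\in P_{-1}}(1+\phi^4)+\sum_{j\ge0}|\Nb_j|^{1/2}\Big(\sum_{x\in P_j}\phi^4\Big)^{1/2}.\]

For the second estimate fix a large $T$. We measure errors by the expectation of their supremum over $\eta$. Replacing $\phi$ by $\min(\phi,T)$ costs $O(N/T)$, by the first estimate. Discarding the neighbors with $|t|>T$ costs $O(NTe^{-\delta T})$, by \eqref{annulus}. By \eqref{gaussian}, the expected number of Poisson points with $|t|\le T$ and $\alpha_*\le\sqrt L$ is $o(N)$. So by \eqref{phipsi}, replacing $\min(\phi,T)$ by $\min(\psi,T)$ costs $o(N)$.

The functions $\theta\mapsto\min(\psi,T)$, indexed by $\omega$, form a compact subset of $C(K)$. Apply item 2 of Proposition \ref{neighbors} to finite nets of this set. We find that the remaining sum, divided by $N$, converges in $L^1$ and uniformly in $\omega$ to
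\[\int_{-T}^Tq(t)\delta e^{\delta t}dt\int_K\min(\psi,T)\,d\theta.\]
This tends to $\mu\chi_i(\kappa)$ when $T\to+\infty$, and $m\sim\mu N$.
\end{proof}

\section{The hyperbolic plane}

\begin{corollary}\label{plane}
Let $M=\H^2$ with curvature $-1$, and let $\gamma$ be Euler's constant. Then
\[\ell_\lambda=2\log\frac1{4\pi\lambda}+\frac{11}3-2\gamma+o(1),\qquad h_\lambda=\log\frac3{\pi\lambda}+o(1).\]
\end{corollary}
\begin{proof}
The second claim follows from Theorem \ref{low} and Isokawa's formula $m=6+3/(\pi\lambda)$ \cite{Iso}. For the first, we have shown that $\ell=\Edg d(o,x_1)-\kappa+o(1)$. If $x$ tends to infinity at an angle $\theta$ from $\eta$, then $\varphi_\eta(x)\to-2\log\sin(\theta/2)$. Hence $\kappa=2\log2$.

Each edge belongs to exactly two Delaunay triangles. By mass transport, $\Edg d(o,x_1)$ is the mean side length of the typical triangle. Parametrize a triangle by its circumcenter, its circumradius $r$, and the directions $\theta_j$ of its vertices. Let $2\beta_j$ be the central angles, with $\beta_1+\beta_2+\beta_3=\pi$. The Jacobian is
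\[\sinh^3r\,\big|\det(1,\cos\theta_j,\sin\theta_j)_{j=1}^3\big|=4\sinh^3r\,\sin\beta_1\sin\beta_2\sin\beta_3,\]
and the circumdisk is empty with probability $e^{-\lambda V(r)}$. So for the typical triangle $w=\lambda V(r)=2\pi\lambda(\cosh r-1)$ has density proportional to $(w^2+4\pi\lambda w)e^{-w}$. Independently, $\beta_1$ has density $\frac4{3\pi}\sin\beta\,((\pi-\beta)\cos\beta+\sin\beta)$ on $[0,\pi]$. Integrating,
\[\E r=\log\frac1{\pi\lambda}+\frac32-\gamma+o(1),\qquad\E\log\sin\beta_1=\frac13-\log2.\]
The side length is $2\operatorname{arcsinh}(\sinh r\sin\beta_1)=2r+2\log\sin\beta_1+o(1)$ in $L^1$, which gives the result.
\end{proof}

\part{High intensity}\label{highpart}

At the scale $\eps=\lambda^{-1/d}$ a high intensity Delaunay graph looks Euclidean. Rousselle \cite{Rou} proved a quenched invariance principle for the simple random walk on the Delaunay graph of a unit intensity Poisson process in $\R^d$. In particular there is $\sigma=\sigma_d>0$ such that, almost surely, the law of $x_n/\sqrt n$ given the point process converges to the centered Gaussian with covariance $\sigma^2I$.

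The difficulty is that the curvature is only felt after about $\eps^{-2}$ steps. Theorem \ref{formula} removes this difficulty, because it expresses the speed through any fixed number of steps.

\section{Speed and entropy asymptotics for high intensity}

\begin{theorem}[Speed and entropy at high intensity]\label{high}
On every symmetric space of non-compact type one has, when $\lambda\to+\infty$,
\[\lambda^{2/d}\,\vl_\lambda\to\sigma^2\rho,\qquad\lambda^{2/d}\ell_\lambda\to\tfrac12\sigma^2\delta,\qquad\lambda^{2/d}h_\lambda\to\tfrac12\sigma^2\delta^2.\]
\end{theorem}

We first fix some notation. For $z\in M$ let $\nu_z$ be the measure attached to the point of the configuration nearest to $z$, averaged in case of ties. Put
\[D(z,z')=\|\nu_z-\nu_{z'}\|,\qquad A(z,z')=\int b_\eta(z,z')\,d(\nu_z-\nu_{z'})(\eta),\]
where $\|\cdot\|$ is the total variation norm. Then $|A(z,z')|\le d(z,z')D(z,z')$.

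Fix $0<\tau<1$ and $n\ge\tau^{-2}$, and put $r=\sqrt n\,\eps$ and $s=\tau r$. Given $P_o$ and the walk, let $z_0$ and $z_1$ be independent and uniform in $B(x_0,s)$ and $B(x_n,s)$. By mass transport, every non-negative $G$-invariant function $\Phi$ satisfies
\begin{equation}\label{rerooting}
\Edg\Phi(P_o,z_0,z_1)=\E\int f(z)\,\Phi(P,o,z)\,dz,
\end{equation}
where
\[f(z)=\frac1{\lambda mV(s)^2}\sum_{x\in P\cap B(o,s)}\ \sum_{y\in P\cap B(z,s)}\deg(x)p^n(x,y).\]
Let $W=\sigma\mathcal G+\tau U_0+\tau U_1\in T_oM$, where $\mathcal G$ is standard Gaussian, $U_0,U_1$ are uniform in the unit ball, and the three are independent. Let $\bar f$ be the density of $\exp_o(rW)$. We write $\varlimsup$ for $\limsup_{n\to+\infty}\limsup_{\lambda\to+\infty}$.

\begin{proof}[Proof of Theorem \ref{high}]
The proof uses Lemmas \ref{regularity} and \ref{euclid} below. By \eqref{symmetrized}, $2n\vl=\Edg A(x_0,x_n)$. We replace the pair $(x_0,x_n)$ first by $(z_0,z_1)$, and then by a pair independent of $P$.

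For the first replacement, notice that
\[|A(x_0,x_n)-A(z_0,z_1)|\le2sD(x_0,x_n)+\big(d(x_0,x_n)+2s\big)\big(D(x_0,z_0)+D(x_n,z_1)\big).\]
By stationarity $D(x_n,z_1)$ has the law of $D(x_0,z_0)$. So the two lemmas and H\"older's inequality give
\[\varlimsup r^{-2}\,\Edg|A(x_0,x_n)-A(z_0,z_1)|\le C\tau.\]

The same bounds show that $\varlimsup\Edg|r^{-2}A(z_0,z_1)|^{5/4}$ is finite. Item 2 of Lemma \ref{regularity} shows that $\E\int\bar f(z)|r^{-2}A(o,z)|^{5/4}dz$ is bounded. By \eqref{rerooting} and H\"older's inequality,
\[\varlimsup r^{-2}\Big|\Edg A(z_0,z_1)-\E\int\bar f(z)A(o,z)\,dz\Big|\le C\varlimsup\Big(\E\int|f-\bar f|\Big)^{1/5}=0.\]

The density of $\exp_z(rW)$ at $z'$ is invariant under all isometries of $M$, including the central symmetry exchanging $z$ and $z'$. So it is symmetric, and by mass transport
\[\E\int\bar f(z)A(o,z)\,dz=2\,\E\iint\bar f(z)b_\eta(z)\,dz\,d\nu_o(\eta).\]
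Since $W$ is rotation invariant and $\Delta b_\eta=2\rho$, Taylor's formula gives, uniformly in $\eta$,
\[\int\bar f(z)b_\eta(z)\,dz=r^2\,\frac{\E|W|^2}d\,\rho+O(r^3)=r^2\big(\sigma^2+O(\tau^2)\big)\rho+O(r^3).\]
Altogether $\limsup_{\lambda\to+\infty}|\eps^{-2}\vl-\sigma^2\rho|\le C\tau$. As $\tau$ is arbitrary, the first two claims follow.

For the third, Proposition \ref{entropy} gives $2n\ell^2/Q_n\le h\le\delta\ell$, and Lemma \ref{euclid} gives $\varlimsup Q_n/(n\eps^2)\le\sigma^2$.
\end{proof}

The speed $\ell_{G,\lambda}$ in the graph distance satisfies $\ell_{G,\lambda}^2\le2h_\lambda$ by \cite[Lemma 5.1]{CL}. Hence we obtain the following.

\begin{corollary}[Graph speed at high intensity]\label{graphspeed}
One has $\ell_{G,\lambda}\le(\sigma\delta+o(1))\lambda^{-1/d}$ when $\lambda\to+\infty$.
\end{corollary}

\section{Estimates at the Euclidean scale}

\subsection{Regularity of harmonic families}

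Let $D^*(z,z')$ be the supremum of $D$ on $B(z,\eps)\times B(z',\eps)$.

\begin{lemma}\label{regularity}
There is $C$, depending only on $M$, such that for large $\lambda$ the following holds:
\begin{enumerate}
\item $\|D(x_0,x_n)\|_{L^2(\Pdg)}\le C\sqrt n\,\eps$ for all $n\ge1$.
\item For the configuration $P$ and fixed $z,z'$ one has $\|D^*(z,z')\|_{L^{7/4}(\P)}\le C(\eps+d(z,z'))$.
\item $\|D(x_0,z_0)\|_{L^{3/2}(\Pdg)}\le Cs$, provided $\eps\le s\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{locality}, $Q_1\le\Edg d(o,x_1)^2\le C\eps^2$. So Proposition \ref{entropy} gives $h^2\le\delta^2\ell^2\le C\eps^2h$, that is, $h\le C\eps^2$. By Pinsker's inequality, $\Edg D(x_0,x_n)^2\le2nh$. This proves item 1.

For item 2, a chain of overlapping balls and Minkowski's inequality reduce us to $z=z'=o$. Let $F(x)$ be the maximum of $D(x,y)$ over the neighbors $y$ of $x$. For the configuration $P_o$ one has $\E F(o)^2\le m\,\Edg D(x_0,x_1)^2\le C\eps^2$. The set $S$ of points of $P$ whose cells meet $B(o,\eps)$ is connected in the Delaunay graph, and it is contained in $\overline B(o,\Lambda+\eps)$. Therefore
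\[D^*(o,o)\le\sum_{x\in S}F(x)\le\Big(\sum_{x\in P}e^{-d(o,x)/\eps}F(x)^2\Big)^{1/2}\big(|S|\,e^{1+\Lambda/\eps}\big)^{1/2}.\]
The first factor has $L^2$ norm $O(\eps)$ by Mecke's formula. The second has bounded moments of all orders by Lemma \ref{locality}. This proves item 2.

By mass transport,
\[\Edg D(x_0,z_0)^{3/2}=\frac1{\lambda mV(s)}\,\E\sum_{x\in P\cap B(o,s)}\deg(x)D(x,o)^{3/2}.\]
Cover $B(o,s)$ by at most $C\lambda V(s)$ balls $B(y,\eps)$ with $y\in B(o,s)$. The sum of the degrees in such a ball has bounded moments of all orders, by Lemma \ref{locality}. By item 2 and H\"older's inequality, each ball contributes at most $Cs^{3/2}$ to the last expectation. This proves item 3.
\end{proof}

\subsection{Comparison with a Gaussian step}

\begin{lemma}\label{euclid}
For each $p\ge2$ and $0<\tau<1$ one has
\[\varlimsup\Edg\big(d(o,x_n)/r\big)^p<+\infty,\qquad\varlimsup Q_n/r^2\le\sigma^2,\qquad\varlimsup\E\int|f-\bar f|=0.\]
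\end{lemma}
\begin{proof}
Let $w=\exp_o^{-1}(x_n)/r$. Since $\ip u{b_\eta}$ has unit gradient and bounded Hessian, for fixed $n$ one has
\begin{equation}\label{covariance}
Q_n/r^2\le\Edg\big\|\E(w\otimes w\mid P)\big\|_{\mathrm{op}}+O(\eps).
\end{equation}

We first let $\lambda\to+\infty$ with $n$ fixed. Identify $M$ with $\R^d$ by $v\mapsto\exp_o(\eps v)$, and divide distances by $\eps$. The metric converges smoothly on compact sets to the Euclidean one. We may couple $P$ with a unit intensity Poisson process $P'$ in $\R^d$ so that, almost surely, they agree on each bounded set for large $\lambda$.

Almost surely every Euclidean Delaunay edge of $P'$, or of $P'\cup\{0\}$, has a witness whose closure contains no third point. Such an edge persists for large $\lambda$, since the difference of the distances to its ends changes sign near the center of the witness. Conversely, each Voronoi cell stays in a fixed bounded set, by the remark after Lemma \ref{locality}, and a limit of witnesses is a witness. So each vertex has its Euclidean set of neighbors for large $\lambda$.

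Lemma \ref{locality} and stationarity provide uniform integrability. Hence $m$, $\Edg|w|^p$, and the right hand side of \eqref{covariance} converge to their Euclidean counterparts. In the rescaled coordinates $f$ converges almost everywhere, and $\E\int f=1$ both before and in the limit. By Scheff\'e's lemma $\E\int|f-\bar f|$ also converges to its Euclidean counterpart.

It remains to let $n\to+\infty$ in $\R^d$, with $\eps=1$. Let $\beta(x)$ be the mean step from $x$. We use the Lyons-Zheng decomposition \cite{LZ}
\[2x_n=\sum_{j<n}\big(x_{j+1}-x_j-\beta(x_j)\big)-\sum_{j<n}\big(x_j-x_{j+1}-\beta(x_{j+1})\big)+\beta(x_0)-\beta(x_n).\]
The first sum is a martingale with stationary increments, and by reversibility the second has the same law. Burkholder's inequality gives $\|x_n\|_{L^p(\Pdg)}=O(\sqrt n)$, which is the first claim. With the quenched central limit theorem it implies $\E(w\otimes w\mid P)\to\sigma^2I$ in $L^1$, which is the second.

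For the third claim divide lengths by $\sqrt n$. Then $f=\sum_{x\in P\cap B(0,s)}c_xg_x$, where $c_x=\deg(x)/(mV(s))$, and $g_x$ is the density, given $P$, of $x_n/\sqrt n+\tau U_1$ for the walk started at $x$. Let $g$ be the density of $\sigma\mathcal G+\tau U_1$. Convolution with a fixed density turns weak convergence into $L^1$ convergence. So by Mecke's formula and the quenched central limit theorem,
\[\E\sum_xc_x\big\|g_x-g(\cdot-x/\sqrt n)\big\|_{L^1}=\Edg\|g_0-g\|_{L^1}\to0.\]
By the mean ergodic theorem, the measure with mass $c_x$ at $x/\sqrt n$ converges weakly in probability to the law of $\tau U_0$, and its total mass converges in $L^1$. Convolving with $g$ we obtain $\E\int|f-\bar f|\to0$.
\end{proof}

\part{Continuity and dimension}\label{continuitypart}

We now connect the two regimes. For the speed the argument is modeled on the continuity of Lyapunov exponents of irreducible i.i.d.\ products \cite{FK}. Continuity of the entropy then follows from that of the speed and Lemma \ref{cap}.

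\section{Continuity in the intensity}

\begin{theorem}[Continuity of speed and entropy]\label{continuity}
On every symmetric space of non-compact type, $\vl_\lambda$, $\ell_\lambda$, and $h_\lambda$ are continuous functions of $\lambda\in(0,+\infty)$. There is $C$, depending only on $M$, such that for all $\lambda>0$
\[C^{-1}\log(1+\lambda^{-2/d})\le h_\lambda\le\delta\ell_\lambda\le C\log(1+\lambda^{-2/d}).\]
\end{theorem}
\begin{proof}
Put $d_n=\Edg d(o,x_n)$. We first check that, for fixed $n$, the quantities $d_n$, $\Edg\chi_i(a(x_n))$, $\Theta_{i,n}$, and $H(x_n\mid P)$ are continuous in $\lambda$. Each has the form $m^{-1}\E(\deg(o)F)$, where $F$ depends only on the embedded graph within $n$ steps of $o$. In the monotone coupling of Poisson processes, when $\lambda'\to\lambda$ the configurations almost surely agree eventually on each bounded set. So $\deg(o)$ and $\deg(o)F$ converge almost surely. They are bounded in $L^2$, locally uniformly in $\lambda$, by Lemma \ref{locality}, stationarity, and the inequality $-\log p^n(o,x_n)\le\sum_{j<n}\log\deg(x_j)$. This proves the continuity of the four quantities.

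By \eqref{infima} and Theorem \ref{formula}, $\chi_i(\vl)$ is both an infimum and a supremum of continuous functions. Hence $\vl$ and $\ell$ are continuous.

For the entropy let $\xi=-\ip u{b_{\zeta_n}}$, where $\vl=\ell u$. By reversibility and Theorem \ref{formula}, $\Edg\xi(x_n)=n\ell$. Consider the non-negative integers $r=\lceil d(o,x_n)\rceil$ and $t=\lceil r-\xi(x_n)\rceil$. They satisfy
\[\Edg r\le d_n+1,\qquad\Edg t\le d_n-n\ell+2.\]
Since $d_n\le nd_1$, the entropy of the pair $(r,t)$ is at most $C\log(n+1)$.

Given $(P,\zeta_n,r,t)$, the point $x_n$ belongs to the cap of Lemma \ref{cap}, whose diameter is at most $\sqrt{8rt}$. This cap contains at most $Z_{\delta+1}(x_n)e^{(\delta+1)\sqrt{8rt}}$ points of $P_o$. By stationarity and the Cauchy-Schwarz inequality,
\[H(x_n\mid P,\zeta_n)\le C\log(n+1)+\Edg\log Z_{\delta+1}(o)+C\sqrt{(d_n+1)(d_n-n\ell+2)}.\]
So Proposition \ref{entropy} gives, with $C$ locally uniform in $\lambda$,
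\[0\le\frac{H(x_n\mid P)}n-h\le C\frac{\log(n+1)}n+C\sqrt{\frac{d_n+2}n-\ell}.\]
The right hand side is continuous in $\lambda$ for each $n$, and it tends to zero for each $\lambda$. Hence $h$ is continuous.

The last claim follows from continuity, the inequalities $0<h\le\delta\ell$, and Theorems \ref{low} and \ref{high}.
\end{proof}

\section{Dimension of the harmonic measure}

Suppose that $M$ has rank one. Equip the sphere at infinity with the visual quasi-metric $e^{-(\eta|\eta')_o}$, for which it has dimension $\delta$. For $\H^d$ this is equivalent to the round metric. The harmonic measure is the law of the limit point of the walk given $P$. Sakamoto \cite[Theorem 1.3]{Sak1} proved that almost surely it is exact dimensional, with dimension $\dim_\lambda=h_\lambda/\ell_\lambda$. Combining this with Theorems \ref{low}, \ref{high}, and \ref{continuity}, and with Corollary \ref{plane}, we obtain our last result.

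\begin{corollary}[Dimension as a function of the intensity]\label{dimension}
On a rank one symmetric space of non-compact type $\dim_\lambda$ is continuous in $\lambda$, and
\[\lim_{\lambda\to0}\dim_\lambda=\frac\delta2,\qquad\lim_{\lambda\to+\infty}\dim_\lambda=\delta.\]
In particular it takes every value in $(\delta/2,\delta)$. In the hyperbolic plane, when $\lambda\to0$,
\[\dim_\lambda=\frac12+\frac{\log12+\gamma-\frac{11}6+o(1)}{2\log(\lambda^{-1})}.\]
\end{corollary}

\end{document}
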